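\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Lower Bound for Moser's Worm Problem from a Trapezoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a convex universal cover for curves of unit length has area greater than $0.2346$. This implies the bound $0.232239$ of Khandhawit, Pagonakis and Sriswasdi. The proof uses three polygonal curves, one area inequality and one angle, and it needs no computer. The same inequality gives the bound $0.092$ for closed unit curves, which implies their bound $0.0879873$.
\end{abstract}

\section{Introduction}

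A \emph{unit worm} is a plane curve of length one, and a \emph{universal cover} is a set that contains a congruent copy of every unit worm. Moser's worm problem asks how small the area of such a set can be. All covers in this paper are convex. Panraksa and Wichiramala \cite{PW} proved that a sector of area $\pi/12$ is a cover, and Keller \cite{Ke} recently found one of area $0.24633\ldots$.

In 1973, Wetzel \cite{We} obtained the lower bound $0.2194$ from a segment and Schaer's broadworm \cite{Sc}. Khandhawit and Sriswasdi \cite{KS} reached $0.227498$ with a segment, a triangle and a square. Khandhawit, Pagonakis and Sriswasdi \cite{KPS} then reached $0.232239$ with a segment, a triangle, a rectangle and the broadworm. They prove an area inequality for rectangles by case analysis, and then minimize numerically the largest of four estimates involving two angles.

In 2026, Mazur \cite{Ma} reported the bound $0.23743658$ using mixed areas, and Keller \cite{Ke} proved $0.239$ by a computer-assisted subdivision. Khandhawit \cite{Kh} gave a concise derivation of the rectangle inequality from mixed areas. He also showed, by an analysis in two angles, that the segment, triangle and rectangle of \cite{KPS} give exactly $0.231998\ldots$, so these three alone do not reach $0.232239$.

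Our aim is a simple proof of the theorem of \cite{KPS}. The constant we obtain,
$$\frac{\sqrt3+\sqrt{8+2\sqrt{13}}}{24}=0.23467\ldots,$$
is larger than theirs and smaller than those of Mazur and Keller. We use three facts about a cover:
\begin{itemize}
\item It contains a unit segment.
\item Its width in every direction is at least $\frac{\sqrt3}{4}$.
\item It contains an isosceles trapezoid with three sides of length $\frac13$, whose base angle we are free to choose.
\end{itemize}

These ingredients have been used before. The segment and the triangle that forces the width appear in \cite{KS,KPS}. A trapezoid of this kind, with base angle $82.5^\circ$, is one of Keller's four worms. Our area inequality is the classical monotonicity of mixed area \cite[Chapter 5]{Sn}, which was applied to this problem in \cite{Ma,Kh}. The contribution here is to match the angle of the trapezoid to the width. The broadworm and the orientation of the triangle then drop out, and the remaining minimization takes a few lines. We have not seen the preprint \cite{Ma}, and know it only from the descriptions in \cite{Ke,Kh}.

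In Section 2, we prove the area inequality. In Section 3, we apply it to the trapezoid and obtain the main theorem. In Section 4, we apply it to closed curves. No outside result is needed for either theorem.

\section{Estimating the area of a convex set containing a polygon}

We write $\mu$ for area.

\begin{defin}
Let $K$ be a compact convex set in the plane. For a unit vector $u$, put $h(u)=\max_{X\in K}X\cdot u$. The \emph{width} of $K$ in the direction $u$ is $h(u)+h(-u)$.
\end{defin}

The following lemma says that $\mu(K)$ is at least the mixed area of $K$ and any convex polygon inside it. We prove it by placing a triangle on each side, as is done for rectangles in \cite{KPS}.

\begin{lem}\label{polygon}
Suppose that $K$ contains a convex polygon $\mathcal P$ whose sides have lengths $\ell_1,\dots,\ell_n$ and outward unit normals $u_1,\dots,u_n$. Then, for any choice of origin,
$$2\mu(K)\ \geq\ \sum_{i=1}^n \ell_i\,h(u_i).$$
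\end{lem}

\begin{proof}
Let the $i$th side lie on the line $X\cdot u_i=p_i$, and put $d_i(X)=X\cdot u_i-p_i$. Let $X_i$ be a point of $K$ where $d_i$ takes its maximum $m_i=h(u_i)-p_i\geq0$. For each $i$ with $m_i>0$, let $\Delta_i\subseteq K$ be the triangle with the $i$th side as base and $X_i$ as apex.

An interior point of $\Delta_i$ has the form $Z=(1-t)Y+tX_i$, where $0<t<1$ and $Y$ is a point of the $i$th side other than an endpoint. Then $d_i(Z)=tm_i>0$, so $Z\notin\mathcal P$. For any other triangle $\Delta_j$ we have $d_j(Y)<0$ and $d_j(X_i)\leq m_j$, so
$$\frac{d_j(Z)}{m_j}<t=\frac{d_i(Z)}{m_i}.$$
The opposite inequality holds in the interior of $\Delta_j$. Hence $\mathcal P$ and the triangles have pairwise disjoint interiors.

Finally, $2\mu(\mathcal P)=\sum\ell_ip_i$, by adding the signed areas of the triangles that join the origin to the sides. Therefore
\[2\mu(K)\geq\sum\ell_ip_i+\sum\ell_im_i=\sum\ell_i\,h(u_i).\qedhere\]
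\end{proof}

\section{Lower bound for covers of unit worms}

\subsection{The Three Figures}

Let $\delta\in(0,\frac\pi6)$ be the angle with
$$\sin2\delta=\frac{\sqrt3}{4}.$$
We use the following figures, each of which is the convex hull of a unit worm:
\begin{itemize}
\item a unit segment $\mathcal L$;
\item an equilateral triangle $\mathcal T$ of side $\frac12$, spanned by two of its sides;
\item an isosceles trapezoid $\mathcal U=ABCD$ with $|AB|=|BC|=|CD|=\frac13$ and angles $\frac\pi2-\delta$ at $A$ and $D$, spanned by its three equal sides.
\end{itemize}
The base of the trapezoid has length $|AD|=\frac13(1+2\sin\delta)$.

Place these figures anywhere in the plane, and let $K$ be the convex hull of their union. Any given line makes an angle of at most $\frac\pi6$ with some side of $\mathcal T$. So the width of $K$ in every direction is at least $\frac12\cos\frac\pi6=\sin2\delta$. This is the only use we make of $\mathcal T$.

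Choose the axes so that $AD$ is horizontal and $BC$ lies above it. The outward normals of $\mathcal U$ are then $(0,\pm1)$ and $(\pm\cos\delta,\sin\delta)$. Take as origin the lower endpoint $E$ of $\mathcal L$, or either endpoint if $\mathcal L$ is horizontal. Since $\mathcal U$ is symmetric, we may reverse the horizontal axis if necessary, so that the other endpoint is
$$F=(\cos\theta,\sin\theta),\qquad 0\leq\theta\leq\frac\pi2$$
(Figure \ref{fig}, left).

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[x=5cm,y=5cm,font=\small]
\draw[fill=black!10] (-0.2407,0) node[above left]{$A$} -- (-0.1667,0.325) node[above left]{$B$} -- (0.1667,0.325) node[above right]{$C$} -- (0.2407,0) node[right]{$D$} -- cycle;
\draw[->] (0.2037,0.1625) -- (0.3012,0.1847);
\draw[->] (-0.2037,0.1625) -- (-0.3012,0.1847);
\draw[->] (0,0.325) -- (0,0.425);
\draw[->] (0,0) -- (0,-0.1);
\draw[very thick] (-0.5,-0.09) node[left]{$E$} -- (0.4703,0.1519) node[above]{$F$};
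\draw[dotted] (-0.5,-0.09) -- (-0.15,-0.09);
\node at (-0.25,-0.06) {$\theta$};
\begin{scope}[shift={(1.15,0)}]
\draw[fill=black!10] (-0.2407,0) -- (-0.1667,0.325) -- (0.1667,0.325) -- (0.2407,0) -- cycle;
\draw (-0.25,0) -- (0,0.433) -- (0.25,0);
\draw[dashed] (-0.5,0) -- (-0.1667,0.325) -- (0,0.433) -- (0.1667,0.325) -- (0.5,0);
\draw[very thick] (-0.5,0) -- (0.5,0);
\end{scope}
\end{tikzpicture}
\caption{Left: the trapezoid, its normals and the segment. Right: a placement of the three figures with least hull area.}
\label{fig}
\end{center}
\end{figure}

\subsection{Bounding the Area}

Define
$$f(\theta)=\max\{\sin2\delta,\ \sin\theta\}+\cos(\theta-\delta)+\max\{0,\ -\cos(\theta+\delta)\}.$$

\begin{lem}\label{reduce}
$6\mu(K)\geq f(\theta)$.
\end{lem}

\begin{proof}
Applying Lemma \ref{polygon} to $\mathcal U$ gives
$$6\mu(K)\geq\bigl[h(0,1)+h(0,-1)\bigr]+h(\cos\delta,\sin\delta)+h(-\cos\delta,\sin\delta)+2\sin\delta\;h(0,-1).$$
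The bracket is the vertical width of $K$. It is at least $\sin2\delta$, and it is at least $\sin\theta$ because $K$ contains $\mathcal L$. Since $E,F\in K$, we also have $h(u)\geq\max\{0,F\cdot u\}$ for every $u$. The other three terms are therefore at least $\cos(\theta-\delta)$, $\max\{0,-\cos(\theta+\delta)\}$ and $0$, respectively.
\end{proof}

\begin{prop}\label{angle}
$f(\theta)\geq\sin2\delta+\cos\delta$ for $0\leq\theta\leq\frac\pi2$.
\end{prop}

\begin{proof}
We split the interval at $2\delta$ and $\frac\pi2-\delta$.

\smallskip\noindent\textbf{Case 1:} $0\leq\theta\leq2\delta$. Here $|\theta-\delta|\leq\delta$, so $f(\theta)\geq\sin2\delta+\cos\delta$.

\smallskip\noindent\textbf{Case 2:} $2\delta\leq\theta\leq\frac\pi2-\delta$. Here $f(\theta)=\sin\theta+\cos(\theta-\delta)$. This function is concave on the interval and equals $\sin2\delta+\cos\delta$ at both ends.

\smallskip\noindent\textbf{Case 3:} $\frac\pi2-\delta\leq\theta\leq\frac\pi2$. Here
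\[f(\theta)=(1+2\sin\delta)\sin\theta\geq(1+2\sin\delta)\cos\delta=\sin2\delta+\cos\delta.\qedhere\]
\end{proof}

\begin{thm}\label{main}
Every convex universal cover for unit worms has area at least
$$\frac{\sqrt3+\sqrt{8+2\sqrt{13}}}{24}>0.2346>0.232239.$$
\end{thm}

\begin{proof}
A convex cover contains copies of $\mathcal L$, $\mathcal T$ and $\mathcal U$, and hence their convex hull $K$. Lemma \ref{reduce} and Proposition \ref{angle} give $\mu(K)\geq\frac16(\sin2\delta+\cos\delta)$. From $\cos2\delta=\frac14\sqrt{13}$ we get $\cos\delta=\frac14\sqrt{8+2\sqrt{13}}$, which gives the stated constant. Since $\sqrt{13}>3.605$, we have $8+2\sqrt{13}>15.21=3.9^2$. So the constant exceeds $(1.732+3.9)/24>0.2346$.
\end{proof}

\begin{rem}
The constant is exact for these three figures. Let $\mathcal T$ and $\mathcal U$ stand on $\mathcal L$, with their bases centered at its midpoint (Figure \ref{fig}, right). Since $\frac{\sqrt3}2<\cos\delta<\frac{3\sqrt3}4$, the hull is the pentagon with vertices $(\pm\frac12,0)$, $(\pm\frac16,\frac13\cos\delta)$ and $(0,\frac{\sqrt3}4)$, measured from that midpoint. Its area is $\frac16(\frac{\sqrt3}4+\cos\delta)$.
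\end{rem}

\begin{rem}
The argument works for any $\delta\in(0,\frac\pi6)$, provided that $K$ has width at least $\sin2\delta$ in every direction. Schaer's broadworm \cite{Sc} is a unit worm of width at least $0.4389$ in every direction. Using it in place of $\mathcal T$, with $\sin2\delta=0.4389$, raises the bound to $0.2355$.
\end{rem}

\section{Lower bound for covers of closed unit curves}

The second result of \cite{KPS} is the bound $0.0879873$ for closed curves. Stronger bounds are known: Chakerian and Klamkin \cite{CK} obtained $0.0963$ from a circle and a segment, and Grechuk and Som-am \cite{GS} obtained $0.1$. We use the same circle and segment to show that this result of \cite{KPS} also follows at once from Lemma \ref{polygon}.

\begin{thm}
Every convex set that contains a congruent copy of every closed curve of unit length has area at least
$$\frac{1}{2\sqrt2\,\pi}\left(\frac12+\frac1\pi\right)>0.092>0.0879873.$$
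\end{thm}

\begin{proof}
The set contains a circle of diameter $\frac1\pi$ and a segment of length $\frac12$, the latter being a closed unit curve when traversed twice. Let $K$ be their convex hull. Inscribe in the circle a square with two sides parallel to the segment; its side length is $\frac1{\sqrt2\,\pi}$. The width of $K$ is at least $\frac12$ along the segment and at least $\frac1\pi$ perpendicular to it. Applying Lemma \ref{polygon} to the square gives $2\mu(K)\geq\frac1{\sqrt2\,\pi}\left(\frac12+\frac1\pi\right)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} G. D. Chakerian and M. S. Klamkin, Minimal covers for closed curves, \emph{Math. Mag.} 46 (1973), 55--61.

\bibitem{GS} B. Grechuk and S. Som-am, A convex cover for closed unit curves has area at least 0.1, \emph{Discrete Optim.} 38 (2020), 100608.

\bibitem{Ke} E. Keller, Improved bounds for universal convex covers of unit arcs, arXiv:2609.21968 (2026).

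\bibitem{Kh} T. Khandhawit, Minimum-area convex hulls of three objects and Moser's worm problem, arXiv:2612.00211 (2026).

\bibitem{KPS} T. Khandhawit, D. Pagonakis and S. Sriswasdi, Lower bound for convex hull area and universal cover problems, \emph{Internat. J. Comput. Geom. Appl.} 23 (2013), 197--212; arXiv:1101.5638.

\bibitem{KS} T. Khandhawit and S. Sriswasdi, An improved lower bound for Moser's worm problem, arXiv:math/0701391 (2007).

\bibitem{Ma} Mazur, A mixed-area lower bound for Moser's convex worm problem, preprint, 2 September 2026 (as cited in \cite{Ke,Kh}).

\bibitem{PW} C. Panraksa and W. Wichiramala, Wetzel's sector covers unit arcs, \emph{Period. Math. Hungar.} 82 (2021), 213--222.

\bibitem{Sc} J. Schaer, The broadest curve of length 1, Mathematical Research Paper No.~52, University of Calgary, 1968.

\bibitem{Sn} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

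\bibitem{We} J. E. Wetzel, Sectorial covers for curves of constant length, \emph{Canad. Math. Bull.} 16 (1973), 367--375.

\end{thebibliography}

\end{document}
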